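\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Ch}{\mathrm{Ch}}

\title[Richter--Peleg representation from chains]{Richter--Peleg representation\\ from Debreu's condition on chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorno and Monteiro (2025) show that strong acyclicity and separability of the transitive closure together characterize the binary relations with a Richter--Peleg representation. We prove that separability need not be assumed globally. For an arbitrary relation, it suffices to require Debreu's countable density condition on chains, and separability on the alternatives incomparable to all members of an infinite antichain. The latter requirement is automatic for semiorders and for relations without infinite antichains. We then determine every pattern whose exclusion makes the condition on chains sufficient by itself. A finite chain with countably many isolated points always does; any other countable sum of finite chains does if and only if Suslin's hypothesis holds; no other pattern does. Finally, for relations without infinite antichains, we remove the embedding from the definition of separability and characterize continuous and semicontinuous representability on arbitrary topological spaces.
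\end{abstract}

\maketitle

\section{Introduction}

A complete and transitive preference has a utility function exactly when countably many alternatives suffice to interpolate all of its strict comparisons \citep{Debreu1954}. When the preference is incomplete or intransitive, the natural substitute for a utility is a \emph{Richter--Peleg representation}: a function that assigns equal values to indifferent alternatives and higher values to strictly better ones.

For preorders, the existence of such a function was characterized by \citet{Herden1989} through countable families of monotone sets; see also \citet{Hack2022}. \citet{GM2025} treat arbitrary binary relations. Their conditions are strong acyclicity and \emph{separability} of the transitive closure, which asks for countably many separating strata in some enlargement of the domain. All these results postulate one countable family that resolves every strict comparison at once. They leave open how much of this demand goes beyond Debreu's. If every completely ranked set of alternatives has a utility, what can prevent the relation from having one?

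We answer this question without any restriction on the relation. Our main result (Theorem~\ref{thm:main}) replaces global separability by Debreu's condition on chains, together with separability on the sets of alternatives that are incomparable to an entire infinite antichain. Thus a strongly acyclic relation can fail to be representable in only two ways. Either it contains a nonrepresentable chain, or it contains infinitely many mutually incomparable alternatives, each incomparable to every member of a set that is itself nonrepresentable. For several standard classes the second possibility is excluded outright, and the characterization then involves neither strata nor embeddings.

The result is optimal in a precise sense. Theorem~\ref{thm:classification} decides, for every partial order $Q$, whether $Q$ can take the place of the infinite antichain, and whether the condition on chains suffices among relations that contain no copy of $Q$. For some $Q$, including the pattern whose absence defines interval orders, the answer is equivalent to Suslin's hypothesis and is therefore independent of the usual axioms of set theory.

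\citet{GM2025} also ask for a topological refinement of their theorem. Theorem~\ref{thm:continuity} supplies one for all relations without infinite antichains, on any topological space. For preorders it shows that the continuity theorem of \citet{Debreu1964} survives when completeness is weakened to finiteness of antichains.

Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:patterns} introduces patterns and three examples. Section~\ref{sec:main} states the theorems and relates them to earlier work, Section~\ref{sec:appl} gives applications, and Section~\ref{sec:disc} records what remains open. The Appendix contains the proofs.

\section{Preliminaries}\label{sec:prelim}

We work in ZFC, and ``countable'' includes ``finite.'' Let $\succsim$ be a binary relation on a nonempty set $X$, with symmetric part $\sim$ and asymmetric part $\succ$. A function $u:X\to\R$ is \emph{isotone} if $x\succsim y$ implies $u(x)\ge u(y)$. It is a \emph{Richter--Peleg representation} if, in addition, $x\succ y$ implies $u(x)>u(y)$. When one exists, $\succsim$ is \emph{representable}. We write $\succsim^t$ for the smallest preorder containing $\succsim$. The relation is \emph{strongly acyclic} if $x\succ y$ and $y\succsim^t x$ never hold together.

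Following \citet{GM2025}, a \emph{separating stratification} of a preorder is a family of disjoint nonempty sets, the strata, with two properties. First, if a point of a stratum $A$ is strictly above a point of a stratum $A'$, then no point of $A'$ is strictly above a point of $A$. Second, whenever $x\succ y$, some stratum has a point weakly below $x$ and no point strictly below $y$. A preorder is \emph{separable} if it can be mapped, preserving and reflecting comparisons, into a preorder with a countable separating stratification. The empty preorder counts as separable and representable.

A \emph{tree} is a partial order in which the predecessors of each point are well ordered. A \emph{Suslin tree} is an uncountable tree whose chains and antichains are all countable. A \emph{Suslin line} is a dense linear order in which every family of disjoint nonempty open intervals is countable, but no countable set meets all nonempty open intervals. \emph{Suslin's hypothesis} (SH) says that there is no Suslin line.

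Besides the existence of linear extensions of partial orders \citep{Szpilrajn1930}, the proofs of our theorems use four known results.
\begin{enumerate}[(F1)]
\item A relation is representable if and only if it is strongly acyclic and $\succsim^t$ is separable. In particular, separability and representability coincide for preorders \citep[Theorem~1 and Corollary~1]{GM2025}.
\item A complete preorder on $C$ is representable if and only if it is \emph{Debreu separable}: there is a countable $D\subseteq C$ such that $x\succ y$ implies $x\succsim d\succsim y$ for some $d\in D$ \citep{Debreu1954,Fishburn1970}.
\item A Suslin line exists if and only if a Suslin tree exists. If ZFC is consistent, it neither proves nor refutes SH \citep[Chapters~9, 15 and~16]{Jech2003}.
\item Consider a preorder on a topological space. Suppose that whenever a closed increasing set $U$ and a closed decreasing set $L$ are disjoint, they lie in disjoint open sets, respectively increasing and decreasing. Then for every such $U$ and $L$ there is a continuous isotone function into $[0,1]$ equal to $1$ on $U$ and $0$ on $L$ \citep[Chapter~I]{Nachbin1965}.
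\end{enumerate}
Here a set is \emph{increasing} (\emph{decreasing}) if it contains everything weakly above (below) any of its points.

\section{Chains, antichains, and patterns}\label{sec:patterns}

The following notions always refer to the transitive closure. Two alternatives are \emph{comparable} if $x\succsim^t y$ or $y\succsim^t x$. A \emph{chain} is a set of pairwise comparable alternatives, ordered by $\succsim^t$, and an \emph{antichain} is a set of pairwise incomparable ones. For $S\subseteq X$, let
\[
I(S):=\{x\in X \mid x \text{ is incomparable to every member of } S\},
\]
and write $I(x)$ and $I(x,y)$ when $S$ is $\{x\}$ or $\{x,y\}$.

\begin{definition}[Pattern]
A \emph{pattern} is a nonempty partial order $Q$. A \emph{copy} of $Q$ is a subset of $X$ on which $\succsim^t$ is isomorphic to $Q$. The relation \emph{omits} $Q$ if there is no copy.
\end{definition}

A \emph{sum} of chains is their disjoint union, with no comparisons between different summands. We write $\mathbf m+\mathbf n$ for the sum of two chains with $m$ and $n$ elements.

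By (F1) and (F2), every chain of a representable relation is Debreu separable. The converse fails, and Theorem~\ref{thm:classification} will show that three examples account for all the patterns whose exclusion does not restore it.

\begin{example}\label{ex:tree}
This construction is Kurepa's; see \citet{Todorcevic1984}. Order the well-ordered subsets of $\R$ by putting $s\succsim t$ when $t$ is an initial segment of $s$. This is a tree. The union of a chain is a well-ordered set of reals, so it is countable and has countably many initial segments. Hence all chains are countable. If $u$ were a representation, the recursion $t_\alpha:=\{u(t_\beta)\mid\beta<\alpha\}$ would produce a strictly increasing sequence $(t_\alpha)_{\alpha<\omega_1}$, which is impossible.
\end{example}

\begin{example}\label{ex:sierpinski}
Fix an injection $\varphi:\omega_1\to\R$, and put $\alpha$ strictly above $\beta$ when $\alpha<\beta$ and $\varphi(\alpha)>\varphi(\beta)$. This order goes back to \citet{Sierpinski1933} and is the one used in \citet[Theorem~2]{GM2025}. Since $\varphi$ is monotone on each chain and each antichain, all of them are countable. Now replace each $\alpha$ by a two-element chain $\alpha^+\succ\alpha^-$. Chains and antichains remain countable. Given a representation $u$, choose a rational in each interval $(u(\alpha^-),u(\alpha^+))$. The ordinals assigned the same rational form an antichain, so $\omega_1$ would be countable. The doubled order is therefore not representable.
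\end{example}

\begin{example}\label{ex:suslin}
Suppose $\Lambda$ is a Suslin line. Partially order the pairs $(a,b)$ with $a<b$ in $\Lambda$ by putting $(a,b)\succ(c,d)$ when $d<a$. Chains give disjoint intervals and so are countable. The order omits $\mathbf2+\mathbf2$: if $(a,b)\succ(c,d)$, $(a',b')\succ(c',d')$ and, say, $d\le d'$, then $(a',b')\succ(c,d)$.

Suppose $u$ is a representation, without loss with values in $(0,1)$, and let $f(t):=\sup\{u(a,b)\mid b\le t\}$, with $\sup\emptyset=0$. For $s<t$ choose $s<a<b<c<d<t$. Then $f(s)\le u(a,b)<u(c,d)\le f(t)$. So $f$ represents $\Lambda$. By (F2) and density, a countable set meets every nonempty open interval of $\Lambda$, a contradiction.
\end{example}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
A binary relation $\succsim$ on a nonempty set $X$ has a Richter--Peleg representation if and only if
\begin{enumerate}[(i)]
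\item it is strongly acyclic;
\item every chain is Debreu separable; and
\item for every countably infinite antichain $A$, the restriction of $\succsim^t$ to $I(A)$ is separable.
\end{enumerate}
\end{theorem}

Separability of $\succsim^t$ implies (ii) and (iii) by restriction, so the content of the theorem is that these local requirements suffice. No compatibility is assumed among the dense sets of different chains, or among the stratifications attached to different antichains. None of the conditions can be dropped: a strict three-cycle violates only (i), the lexicographic square only (ii), and Example~\ref{ex:sierpinski} only (iii).

\subsection{The role of the antichain clause}

One may ask whether another pattern could serve in (iii), and when (iii) can be deleted. For a pattern $Q$, consider two assertions.
\begin{itemize}
\item $\Loc(Q)$: every relation that satisfies (i) and (ii), and whose transitive closure is separable on $I(S)$ for each copy $S$ of $Q$, is representable.
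\item $\Ch(Q)$: every relation that satisfies (i) and (ii) and omits $Q$ is representable.
\end{itemize}
The first implies the second.

\begin{theorem}\label{thm:classification}
Let $Q$ be any pattern.
\begin{enumerate}[(a)]
\item If $Q$ is a countable antichain, then $\Loc(Q)$ and $\Ch(Q)$ hold.
\item If $Q$ is a countable sum of finite chains, exactly one of which has more than one element, then $\Ch(Q)$ holds and $\Loc(Q)$ is equivalent to SH.
\item If $Q$ is a countable sum of finite chains, at least two of which have more than one element, then each of $\Loc(Q)$ and $\Ch(Q)$ is equivalent to SH.
\item For every other $Q$, both assertions are false.
\end{enumerate}
\end{theorem}

In particular, Theorem~\ref{thm:main} becomes false if (iii) is imposed only on uncountable antichains. The countably infinite antichain is the largest pattern for which the theorem can be proved in ZFC.

\subsection{Continuity}

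Let $X$ be a topological space. The upper and lower \emph{contour sets} of a relation at $x$ are the sets of alternatives weakly above and weakly below $x$. Let $\succsim^c$ be the smallest preorder that contains $\succsim$ and has closed contour sets. It exists because these properties are preserved by intersections. A \emph{lexicographic family} consists of an uncountable $T\subseteq\R$ and alternatives $x_t,y_t$, $t\in T$, not necessarily distinct, such that
\[
x_t\succ y_t\ \text{ for all } t,\qquad y_t\succsim^c x_s\ \text{ whenever } t>s .
\]

\begin{theorem}\label{thm:continuity}
Let $\succsim$ be a binary relation without infinite antichains on an arbitrary topological space. It has a continuous Richter--Peleg representation if and only if every chain is Debreu separable and there is no lexicographic family. The same holds for upper (lower) semicontinuous representations if only upper (lower) contour sets are required to be closed in the definition of $\succsim^c$.
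\end{theorem}

No uniform bound on the size of antichains is needed. The next two examples show that neither their finiteness nor the exclusion of lexicographic families is superfluous.

\begin{example}\label{ex:sequences}
Let $X\subseteq\R$ consist of distinct points $a,b,a_1,b_1,a_2,b_2,\dots$ with $a_n\to a$ and $b_n\to b$. Take the partial order whose only strict comparisons are $a\succ b$ and $b_n\succ a_n$. Contour sets and chains are finite, and there is no lexicographic family. Yet every continuous isotone $u$ has $u(b)\ge u(a)$.
\end{example}

\begin{example}
The coordinatewise order on $[0,1]\times\{0,1\}$ is representable, and its antichains have at most two elements. Give the set the order topology of the lexicographic order. Then $(r,0)\to(s,1)$ as $r$ decreases to $s$, so $(t,0)\succsim^c(s,1)$ for $t>s$. Thus $x_t=(t,1)$ and $y_t=(t,0)$ form a lexicographic family.
\end{example}

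\subsection{Relation to earlier work}

\citet{Beardon2002} classify the nonrepresentable chains. Theorem~\ref{thm:main} describes the one further way in which representability can fail once completeness is dropped. \citet{Ok2002} and \citet{EvrenOk2011} obtain multi-utility representations of preorders with a finite bound on the size of antichains, under a global density or second countability assumption.

For continuous representations, \citet{Herden1989} gives a general criterion in terms of nested families of open monotone sets. \citet{Levin1983} treats preorders with closed graph on locally compact second countable spaces. Arbitrary relations are considered by \citet{Bosi2009} and, in the language of Lyapunov functions, by \citet{AkinWiseman2017}. Theorem~\ref{thm:continuity} restricts antichains, but it imposes nothing on the space and does not postulate separating open sets or functions.

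Our proofs borrow two devices. Descending through the sets $I(x)$ is standard for orders without infinite antichains, and Lemma~\ref{lem:cover} is a consequence of the covering theorems of \citet{Abraham1987} and \citet{AbrahamPouzet2023}; we include a short proof. The nested intervals in Lemma~\ref{lem:tree} are modeled on Kurepa's construction of a Suslin tree from a Suslin line \citep[Chapter~9]{Jech2003}. We also note that the good behavior of order-defined topologies under finiteness conditions on antichains goes back to \citet{Wolk1958}.

\subsection{Corollaries}

\begin{corollary}\label{cor:chains}
Suppose that, for some $n$, no strictly ranked sequence $x_1\succ^t\dots\succ^t x_n$ lies in $I(A)$ for an infinite antichain $A$. Then $\succsim$ is representable if and only if it is strongly acyclic and every chain is Debreu separable.
\end{corollary}

\begin{corollary}\label{cor:finite}
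For a preorder on $X$ without infinite antichains, the following are equivalent:
\begin{enumerate}[(a)]
\item every chain is Debreu separable;
\item the preorder is representable;
\item countably many singletons of $X$ itself form a separating stratification.
\end{enumerate}
When these hold, the preorder has a continuous representation in every topology in which its contour sets are closed.
\end{corollary}

So the embedding in the definition of separability is never needed when antichains are finite. It can be needed when they are countable, as in the order of \citet[Theorem~2]{GM2025}.

\section{Applications}\label{sec:appl}

\subsection{Imperfect discrimination}

Intransitive indifference in a complete relation is incompatible with strong acyclicity. Threshold models nevertheless fit our setting once a failure to discriminate is recorded as incomparability. Let $\succ$ be irreflexive and transitive, and let $\succsim$ be its union with the diagonal. A representation is then a function with $u(x)>u(y)$ whenever $x\succ y$. The relation is an \emph{interval order} if it omits $\mathbf2+\mathbf2$, and a \emph{semiorder} if it also omits $\mathbf3+\mathbf1$ \citep{Luce1956,Fishburn1970}.

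By Theorem~\ref{thm:classification}(b), a semiorder is representable if and only if each of its chains is. By part~(c), the same assertion for interval orders is equivalent to Suslin's hypothesis.

\subsection{Continuous utility on second countable spaces}

\citet{Debreu1954,Debreu1964} proved that a complete preorder with closed contour sets on a second countable space has a continuous utility. If a preorder on such a space has closed contour sets, this theorem applies to each of its chains in the relative topology. Corollary~\ref{cor:finite} then gives the following extension: \emph{every preorder with closed contour sets and no infinite antichain on a second countable space has a continuous Richter--Peleg representation.} Local compactness is not required, so the result covers arbitrary subsets of separable Banach spaces.

\section{Discussion}\label{sec:disc}

Two questions remain. First, Theorem~\ref{thm:classification} settles every class defined by one excluded pattern, but not every class defined by several. We do not know, for instance, whether under SH conditions (i) and (ii) suffice for all relations that omit both a given finite tree and its reverse. Second, Theorem~\ref{thm:continuity} does not cover infinite antichains. Example~\ref{ex:sequences} shows that its criterion then fails even on a countable compact space.

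\appendix
\section{Proofs}

Let $(P,\ge)$ be a partial order. Write $\up S$ and $\dn S$ for the sets of points weakly above and weakly below some member of $S$. Inequalities involving sets are meant elementwise. Call $S\subseteq P$ \emph{small} if the order restricted to $S$ is representable, and \emph{large} otherwise. Subsets of small sets are small. A large set contains arbitrarily long finite chains, since otherwise the height function would represent it.

A set $K$ is \emph{convex} if $x\ge y\ge z$ and $x,z\in K$ imply $y\in K$. Singletons, increasing sets, decreasing sets, and intersections of convex sets are convex. Hence so are the sets $I(S)$ and the preimages of intervals under isotone functions.

The \emph{score} of a countable family $B_1,B_2,\dots$ of increasing sets is $\sum_k3^{-k}\mathbf 1_{B_k}$. It is isotone, and two points have the same score exactly when they belong to the same sets $B_k$.

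\medskip
\noindent\emph{Standing assumption.} Through Proposition~\ref{prop:key}, and again in Lemma~\ref{lem:cover}, every chain of $P$ is small. The assumption passes to subsets of $P$ and to the reverse order.
\medskip

A \emph{stack} is an indexed family of pairs $x_t>y_t$ such that $y_s\ge x_t$ or $y_t\ge x_s$ whenever $s\ne t$. Its points form a chain, and a representation $u$ of that chain yields disjoint nonempty intervals $(u(y_t),u(x_t))$. Therefore \emph{every stack is countable}.

\begin{lemma}\label{lem:glue}
Let $v:P\to\R$ be isotone and let $\mathcal K$ be a countable family of small convex sets. If every pair $x>y$ with $v(x)=v(y)$ has a member in $\bigcup\mathcal K$, then $P$ is small. In particular, a set covered by countably many small convex sets is small.
\end{lemma}

\begin{proof}
Choose a representation $u_K$ of each $K\in\mathcal K$, and consider the increasing sets
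\[
\{v>r\},\qquad \up K,\qquad P\setminus\dn K,\qquad \up\{z\in K\mid u_K(z)>r\}\qquad(K\in\mathcal K,\ r\in\mathbb Q).
\]
Let $x>y$. We claim that one of these sets contains $x$ but not $y$. If $v(x)>v(y)$, a set of the first kind does. Otherwise some $K$ contains $x$ or $y$. If it contains only $x$, then $y\notin\up K$ by convexity. If it contains only $y$, then $x\notin\dn K$ by convexity. If it contains both, use the last kind with $u_K(y)<r<u_K(x)$. The score of the family thus represents $P$. For the final assertion, apply this inside the covered set with $v$ constant.
\end{proof}

\begin{lemma}\label{lem:blocks}
If $P\neq\emptyset$, there is a countable chain $D$ such that the complement of $D\cup\bigcup_{d\in D}I(d)$ is partitioned into convex \emph{blocks} with these properties:
\begin{enumerate}[(a)]
\item distinct blocks $K,K'$ satisfy $K<d<K'$ or $K'<d<K$ for some $d\in D$;
\item each block is contained in $\{c\}\cup I(c)$ for some $c\in P$.
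\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal chain $C$, and let $D\subseteq C$ be given by (F2). Each point $y$ of the complement is strictly above or strictly below each $d\in D$. Group these points according to the set $\{d\in D\mid d<y\}$. The resulting blocks are convex and satisfy (a).

Fix a block $K$, and let $C_K$ consist of the points of $C$ that are equal or incomparable to some member of $K$. By maximality of $C$, we have $K\subseteq\bigcup_{c\in C_K}(\{c\}\cup I(c))$. Suppose $c<c'$ both lie in $C_K$, and choose $d\in D$ with $c\le d\le c'$. If $d<K$ then $c<K$, and if $K<d$ then $K<c'$. Both contradict the definition of $C_K$. So $C_K$ is a singleton, which gives (b).
\end{proof}

\begin{lemma}\label{lem:point}
Every large set $W$ contains a point $x$ such that $W\cap I(x)$ is large.
\end{lemma}

\begin{proof}
We may assume $W=P$. Suppose every $I(x)$ is small, and apply Lemma~\ref{lem:blocks}. Each block is small by (b) and Lemma~\ref{lem:glue}. By (a), strict pairs taken from distinct blocks form a stack, so only countably many blocks contain a strict pair. Let $\mathcal K$ consist of these blocks and of the sets $\{d\}$ and $I(d)$ for $d\in D$. Let $v$ be the score of $\{\up d\mid d\in D\}$. If $x>y$ both lie outside $\bigcup\mathcal K$, they belong to distinct blocks, so $v(x)\ne v(y)$ by (a). By Lemma~\ref{lem:glue}, $P$ is small, a contradiction.
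\end{proof}

For $p\le q$, transitivity gives
\begin{equation}\label{eq:between}
I(p,q)=P\setminus(\up p\cup\dn q),\qquad\text{and}\qquad I(p,q)\subseteq I(S)\ \text{ whenever } p\le S\le q .
\end{equation}
Call a pair $p\le q$ a \emph{barrier} if $I(p,q)$ is small. Call $P$ \emph{narrow} if, for every $k$, every large convex subset of $P$ contains points
\[
p^1\le q^1<p^2\le q^2<\dots<p^k\le q^k
\]
such that each $(p^i,q^i)$ is a barrier of $P$. We refer to these as $k$ \emph{ascending barriers}.

\begin{lemma}\label{lem:fiber}
If $P$ is large and narrow, then every isotone $v:P\to\R$ has a large level set.
\end{lemma}

\begin{proof}
Suppose all level sets are small. Build a countable family $\mathcal K$ of small convex sets by considering each open interval $J$ with rational endpoints. If $v^{-1}(J)$ is small, put it in $\mathcal K$. If it is large, choose in it two ascending barriers $p_J\le q_J<p'_J\le q'_J$, and put $I(p_J,q_J)$ and $I(p'_J,q'_J)$ in $\mathcal K$.

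Let $T$ be the set of $t\in\R$ for which $v^{-1}(t)\setminus\bigcup\mathcal K$ contains a strict pair, and fix such a pair $x_t>y_t$ for each $t\in T$. If $T$ were countable, we could add the level sets $v^{-1}(t)$, $t\in T$, to $\mathcal K$, and Lemma~\ref{lem:glue} would make $P$ small. So $T$ is uncountable.

Let $s<r<t$ belong to $T$, and choose $J$ with $r\in J\subseteq(s,t)$. The set $v^{-1}(J)$ contains $x_r\notin\bigcup\mathcal K$, so it is large. We have $x_s\notin I(p_J,q_J)$, and $x_s\not\ge p_J$ because $v(x_s)<v(p_J)$. By \eqref{eq:between}, $x_s\le q_J$. In the same way $y_t\ge p'_J$. Hence $y_t>x_s$.

Only countably many points of a set of reals have an immediate predecessor in that set. Deleting these points from $T$ leaves an uncountable stack, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tree}
If $P$ is large and narrow, then a Suslin tree exists, and $P$ has an infinite antichain $A$ such that $I(A)$ is large.
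\end{lemma}

\begin{proof}
Fix a linear order $\sqsubseteq$ on $P$ extending $\le$. By recursion on $\alpha<\omega_1$, we choose a large convex set $K_\alpha$, a point $a_\alpha\in K_\alpha$, and four ascending barriers $(p^i_\alpha,q^i_\alpha)$, $1\le i\le4$, inside $K_\alpha\cap I(a_\alpha)$.

At stage $\beta$, let $Z$ be the countable set of points chosen earlier. By Lemma~\ref{lem:fiber}, the score of the increasing sets
\[
\up z,\qquad P\setminus\dn z,\qquad\{y\mid z\sqsubseteq y\}\qquad(z\in Z)
\]
has a large level set $K_\beta$. Lemma~\ref{lem:point} gives $a_\beta\in K_\beta$ such that the convex set $K_\beta\cap I(a_\beta)$ is large, and narrowness gives the barriers.

Each $z\in Z$ compares in the same way with all points of $K_\beta$, under both $\le$ and $\sqsubseteq$. In particular $z\notin K_\beta$, since otherwise $K_\beta=\{z\}$. For $\alpha<\beta$, the large set $K_\beta$ is not contained in $I(p^i_\alpha,q^i_\alpha)$, so \eqref{eq:between} gives $p^i_\alpha<K_\beta$ or $K_\beta<q^i_\alpha$. Consequently
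\begin{equation}\label{eq:transfer}
q^i_\alpha\sqsubset K_\beta\ \Longrightarrow\ p^i_\alpha<K_\beta,
\qquad\qquad
K_\beta\sqsubset p^i_\alpha\ \Longrightarrow\ K_\beta<q^i_\alpha .
\end{equation}

Let $J_\alpha:=\{y\mid q^1_\alpha\sqsubseteq y\sqsubseteq p^4_\alpha\}$. The endpoints of $J_\beta$ lie in $K_\beta$. For $\alpha<\beta$, exactly one of the following cases occurs, and \eqref{eq:transfer} gives the stated inequalities.
\begin{enumerate}[(A)]
\item $K_\beta\sqsubset q^1_\alpha$. Then $J_\beta\cap J_\alpha=\emptyset$ and $K_\beta<q^2_\alpha$.
\item $p^4_\alpha\sqsubset K_\beta$. Then $J_\beta\cap J_\alpha=\emptyset$ and $p^3_\alpha<K_\beta$.
\item $q^1_\alpha\sqsubset K_\beta\sqsubset p^4_\alpha$. Then $J_\beta\subseteq J_\alpha$ and $p^1_\alpha<K_\beta<q^4_\alpha$. Since $a_\alpha\in I(p^1_\alpha,q^4_\alpha)$, it follows from \eqref{eq:between} that $K_\beta\subseteq I(a_\alpha)$.
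\end{enumerate}

Write $\alpha\lhd\beta$ if $\alpha<\beta$ and $J_\beta\subseteq J_\alpha$, that is, if case (C) occurs. This relation is transitive. Two predecessors of the same index have intersecting intervals, so they are $\lhd$-comparable. Thus $(\omega_1,\lhd)$ is a tree.

Along an antichain of this tree, the pairs $p^3_\alpha>q^2_\alpha$ form a stack, by (A) and (B). So its antichains are countable. Along a chain of the tree, the points $p^1_\alpha$ strictly increase, by (C). An uncountable chain would thus give a strictly increasing sequence $(w_\xi)_{\xi<\omega_1}$ in $P$, and hence the uncountable stack $w_{\xi+1}>w_\xi$. So $(\omega_1,\lhd)$ is a Suslin tree.

For each finite $n$, the indices with exactly $n$ predecessors form an antichain of the tree. Hence some $\beta$ has infinitely many predecessors. Put $A:=\{a_\alpha\mid\alpha\lhd\beta\}$. If $\alpha\lhd\alpha'$, then $a_{\alpha'}\in K_{\alpha'}\subseteq I(a_\alpha)$, so $A$ is an infinite antichain of $P$. By (C), $I(A)$ contains the large set $K_\beta$.
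\end{proof}

The next result removes the assumption of narrowness.

\begin{proposition}\label{prop:key}
Let the pattern $Q$ be a countable sum of finite chains. Assume that $Q$ is an antichain or that SH holds. If $P$ is large, then it contains a copy $S$ of $Q$ such that $I(S)$ is large.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Every large subset of $P$ contains a copy of $Q$.}

Let $n$ be the size of a summand of $Q$. We claim that every large $W$ contains an $n$-element chain $F$ with $W\cap I(F)$ large. For $n=1$ this is Lemma~\ref{lem:point}. If $n>1$, then SH holds by assumption. Suppose the claim fails, and regard $W$ as the ambient order. By \eqref{eq:between}, the endpoints of every $n$-element chain form a barrier of $W$. Large sets contain arbitrarily long finite chains, so $W$ is narrow. Lemma~\ref{lem:tree} now yields a Suslin tree, contradicting SH by (F3).

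Enumerate the summands of $Q$. Starting from any large $W_1$, choose a chain $F_i\subseteq W_i$ of the size of the $i$th summand such that $W_{i+1}:=W_i\cap I(F_i)$ is large. Then $\bigcup_iF_i$ is a copy of $Q$.

\medskip
From now on, suppose toward a contradiction that $I(S)$ is small for every copy $S$ of $Q$.

\medskip
\textbf{Step 2.} \emph{Every large convex $W$ contains a point $z$ such that both $W\cap\up z$ and $W\cap\dn z$ are large.}

Otherwise $W$ is the union of the convex sets
\[
\{z\in W\mid W\cap\dn z\text{ is small}\}\qquad\text{and}\qquad\{z\in W\mid W\cap\up z\text{ is small}\}.
\]
By Lemma~\ref{lem:glue}, one of them is large. Our hypotheses are unchanged by reversing the order, so assume that the first is large, and call it $V$. For every copy $S\subseteq V$ of $Q$,
\[
V\setminus\up S\ \subseteq\ I(S)\cup\bigcup_{s\in S}(V\cap\dn s).
\]
Since $S$ is countable, Lemma~\ref{lem:glue} shows that $V\setminus\up S$ is small.

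Let $B:=\{z\in V\mid V\cap\up z\text{ is small}\}$. This set is increasing in $V$, so $B$ and $V\setminus B$ are convex. If $z\in V\setminus B$, Step~1 gives a copy $S\subseteq V\cap\up z$, and then $V\cap I(z)\subseteq V\setminus\up S$ is small. By Lemma~\ref{lem:point}, $V\setminus B$ is small. Hence $B$ is large, and it contains a copy $S$ of $Q$. But then $V$ is covered by the countably many small convex sets $V\setminus\up S$ and $V\cap\up s$, $s\in S$. This contradicts Lemma~\ref{lem:glue}.

\medskip
\textbf{Step 3.} \emph{$P$ is narrow.}

Let $W_0$ be large and convex. Given $W_i$, choose $z_i\in W_i$ by Step~2 and put $W_{i+1}:=\{y\in W_i\mid y>z_i\}$. This set is convex. It is large by Lemma~\ref{lem:glue}, because adding $z_i$ to it gives $W_i\cap\up z_i$. The large set $W_{i+1}\cap\dn z_{i+1}$ contains a copy $S$ of $Q$, and $z_i\le S\le z_{i+1}$. By \eqref{eq:between}, $I(z_i,z_{i+1})\subseteq I(S)$ is small. So $(z_0,z_1),(z_2,z_3),\dots$ are ascending barriers in $W_0$.

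\medskip
Lemma~\ref{lem:tree} now applies to $P$. If SH holds, the existence of a Suslin tree is a contradiction. If $Q$ is an antichain, the antichain $A$ of that lemma contains a copy $S$ of $Q$, and $I(S)\supseteq I(A)$ is large, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\succsim$ is representable, then by (F1) it is strongly acyclic and $\succsim^t$ is representable. Restricting a representation of $\succsim^t$ gives (ii) by (F2) and (iii) by (F1).

Conversely, assume (i)--(iii), and let $P:=X/{\sim^t}$ carry the order induced by $\succsim^t$. Passing to the quotient affects neither comparability nor the representability of any subset. By (ii), all chains of $P$ are small. By (iii) and (F1), $I(A)$ is small for every countably infinite antichain $A$ of $P$. Proposition~\ref{prop:key} shows that $P$ is small. So $\succsim^t$ is separable, and (i) and (F1) give a representation of $\succsim$.
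\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Pass to the quotient as above. Proposition~\ref{prop:key} gives $\Loc(Q)$, and hence $\Ch(Q)$, when $Q$ is a countable antichain. Under SH it gives both for every countable sum of finite chains.

Let $Q$ be as in (b), with a nontrivial summand of size $n$. If $P$ is large and its chains are small, Proposition~\ref{prop:key} gives an infinite antichain $A$ with $I(A)$ large. An $n$-element chain in $I(A)$, together with a suitable subset of $A$, is a copy of $Q$. This proves $\Ch(Q)$.

Suppose SH fails, and consider Example~\ref{ex:suslin}, which satisfies (i) and (ii) but is not representable. It omits $\mathbf2+\mathbf2$, so it refutes $\Ch(Q)$ in case (c). For the same reason, $I(S)$ is an antichain, and hence separable, whenever $S$ contains a strict pair. So it refutes $\Loc(Q)$ in cases (b) and (c). This completes (a)--(c).

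For (d), suppose $\Ch(Q)$ holds. Then $Q$ has a copy in Example~\ref{ex:tree}, in its reverse, and in Example~\ref{ex:sierpinski}. By the first two, points of $Q$ with a common upper bound or a common lower bound are comparable. Comparability in $Q$ is therefore transitive, so $Q$ is a sum of chains. Each of these chains is well ordered in both directions, and hence finite. By the third copy, there are countably many summands. So $Q$ falls under (a), (b) or (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chains}]
The hypothesis says that $\succsim$ omits the sum of an $n$-element chain and a countably infinite antichain. Sufficiency follows from Theorem~\ref{thm:classification}(a) or (b), and necessity from Theorem~\ref{thm:main}.
\end{proof}

\begin{lemma}\label{lem:cover}
If $P$ has no infinite antichain, then it is a countable union of chains.
\end{lemma}

\begin{proof}
Call a set \emph{bad} if it is not a countable union of chains, and suppose $P$ is bad. If every bad $W$ contained a point $x$ with $W\cap I(x)$ bad, iteration would produce an infinite antichain. After passing to a bad subset, we may therefore assume that no $I(x)$ is bad. Apply Lemma~\ref{lem:blocks}. The set $D\cup\bigcup_{d\in D}I(d)$ is not bad. By (b), each block $K$ is a union of chains $K^1,K^2,\dots$, and by (a), $\bigcup_KK^m$ is a chain for each $m$. So $P$ is not bad, a contradiction.
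\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
We treat the three versions together.

\emph{Necessity.} Let $u$ be a representation with the required continuity property. Chains are Debreu separable by Theorem~\ref{thm:main}. The preorder $\{(x,y)\mid u(x)\ge u(y)\}$ contains $\succsim$ and its relevant contour sets are closed, so it contains $\succsim^c$. A lexicographic family would thus give uncountably many disjoint nonempty intervals $(u(y_t),u(x_t))$.

\emph{Sufficiency.} Note first that $x\succ y$ rules out $y\succsim^c x$. Otherwise the constant family $x_t=x$, $y_t=y$ would be lexicographic.

\medskip
\textbf{Step 1.} \emph{There are countably many pairs $(z_k,w_k)$, none satisfying $w_k\succsim^c z_k$, such that whenever $x\succ y$, some $k$ has $x\succsim^c z_k$ and $w_k\succsim^c y$.}

By Lemma~\ref{lem:cover}, applied to $X/{\sim^t}$, we can write $X=\bigcup_iC_i$ for countably many chains $C_i$. On $C_i$, the preorder $\succsim^c$ is complete, and each of its strict comparisons is also strict for $\succsim^t$. A countable set witnessing (F2) for $\succsim^t$ on $C_i$ therefore does so for $\succsim^c$. Let $v_i:C_i\to\R$ represent $\succsim^c$ on $C_i$.

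Fix $i$ and $j$, and define subsets $E\subseteq G$ of $\R^2$ by
\begin{align*}
E&:=\{(v_i(x),v_j(y))\mid x\in C_i,\ y\in C_j,\ x\succ y\},\\
G&:=\{(v_i(z),v_j(w))\mid z\in C_i,\ w\in C_j,\ \text{not } w\succsim^c z\}.
\end{align*}
Say that $(a,b)$ \emph{covers} $(a',b')$ if $a\le a'$ and $b\ge b'$, and that it covers \emph{strictly} if both inequalities are strict. It suffices to cover $E$ by countably many points of $G$. We then take one pair $(z,w)$ for each of these points, and let $i$ and $j$ vary.

The points of $E$ that are strictly covered by a point of $G$ are covered by countably many points of $G$, since open quadrants are open and subsets of $\R^2$ are Lindel\"of. Let $E_0$ be the rest of $E$. No point of $E_0$ strictly covers another, so within $E_0$, $a<a'$ implies $b\le b'$. Hence distinct vertical lines that each contain two points of $E_0$ determine disjoint open intervals of second coordinates, and there are only countably many such lines. The same holds for horizontal lines. The points of $E_0$ on any one of these lines are covered by countably many of them, because every set of reals has a countable subset that is cofinal and coinitial.

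What remains of $E_0$ is the graph of a strictly increasing function on some $T\subseteq\R$. For $t\in T$, choose $x_t\in C_i$ and $y_t\in C_j$, with $x_t\succ y_t$, that yield the point of the graph above $t$. If $s<r<t$ lie in $T$, then $(v_i(x_s),v_j(y_t))$ strictly covers the point above $r$. It therefore lies outside $G$, and so $y_t\succsim^c x_s$. If $T$ were uncountable, deleting the countably many points with an immediate predecessor in $T$ would leave a lexicographic family. So the remaining graph is countable, and it covers itself.

\medskip
\textbf{Step 2.} \emph{Construction of the representation.}

In this step all order notions refer to $\succsim^c$, which has no infinite antichain because it contains $\succsim^t$. The sets $U_k:=\up z_k$ and $L_k:=\dn w_k$ are disjoint, and whenever $x\succ y$, some $k$ has $x\in U_k$ and $y\in L_k$. It is enough to find isotone $f_k:X\to[0,1]$, with the required continuity property, equal to $1$ on $U_k$ and $0$ on $L_k$. The uniformly convergent sum $\sum_k2^{-k}f_k$ is then the desired representation.

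In the upper semicontinuous version, $U_k$ is closed and we take $f_k=\mathbf1_{U_k}$. In the lower semicontinuous version, $L_k$ is closed and we take $f_k=1-\mathbf1_{L_k}$.

In the continuous version both sets are closed, and we verify the hypothesis of (F4). Let $U$ and $L$ be disjoint closed sets, respectively increasing and decreasing. Choose a maximal antichain $A$ of $X\setminus(U\cup L)$. It is finite, so $U':=U\cup\up A$ and $L':=L\cup\dn A$ are closed. By maximality, $U'\cup L'=X$. Since $A$ misses $U\cup L$, we have $U'\cap L=\emptyset=L'\cap U$. Thus $X\setminus L'$ and $X\setminus U'$ are disjoint open sets, respectively increasing and decreasing, that contain $U$ and $L$. Now (F4) supplies $f_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
We have (c)$\Rightarrow$(b) by (F1) and (b)$\Rightarrow$(a) by (F2). Assume (a), and take any topology in which the contour sets are closed; the discrete topology is one. Then $\succsim^c$ equals $\succsim$. A lexicographic family would be an uncountable stack in $X/{\sim}$, so none exists, and Theorem~\ref{thm:continuity} gives a continuous representation.

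Take the pairs $(z_k,w_k)$ from Step~1 of its proof. If $x\succ y$, then for some $k$ we have $x\succsim z_k$ and $w_k\succsim y$, and the latter rules out $y\succ z_k$. The distinct singletons $\{z_k\}$ thus have the second property of a separating stratification. They have the first because $\succ$ is asymmetric. This proves (c).
\end{proof}

\end{document}
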